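\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dir}{\overline{\eth}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Analytic Todd classes of complex spaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,h)$ be a compact irreducible Hermitian complex space. With no assumption on $\dim(X)$ or on $\sing(X)$, we prove that the rolled-up operator $\dir_{\rel}$ of the minimal $L^2$-$\dbar$ complex has compact resolvent, and that $[\dir_{\rel}]=\pi_*[\dir_M]$ in $K_0(X)$ for every resolution $\pi:M\to X$. The equality was known for isolated singularities. We also show that $\dir_{\rel}$ is a norm resolvent limit of Dolbeault operators on a resolution, and that its eigenvalues obey Weyl's law. Coefficients in a holomorphic vector bundle are allowed. For the maximal complex we obtain a K-homology class on every complex surface. We conclude with applications to the Baum--Fulton--MacPherson class and to birational invariance.
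\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Hermitian complex spaces, analytic K-homology, resolution of singularities, discrete spectrum, Weyl's law.

\smallskip
\noindent\textbf{Mathematics subject classification}: 32W05, 32C15, 19K33, 19L10, 58J50.

\tableofcontents

\section{Introduction}

On a compact complex manifold $M$, the operator $\dbar+\dbar^t$ acting on $(0,\bullet)$-forms determines a class $[\dir_M]\in K_0(M)=KK_0(C(M),\mathbb C)$, the \emph{analytic Todd class}. This class is independent of the metric. Its index is $\chi(M,\mathcal O_M)$ and its Chern character is the Poincar\'e dual of the Todd class.

Now let $(X,h)$ be a compact irreducible Hermitian complex space of dimension $m$, for instance a projective variety with the Fubini--Study metric. If $X$ is singular, the metric on $\reg(X)$ is incomplete and $\dbar+\dbar^t$ need not be essentially self-adjoint. It has two natural self-adjoint extensions,
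\[
\dir_{\rel}=\dbar_{\min}+\dbar^t_{\max},\qquad \dir_{\abs}=\dbar_{\max}+\dbar^t_{\min}.
\]
Pardon and Stern \cite{PS} proved for projective varieties that $\dir_{\rel}$ is Fredholm and that its index is the arithmetic genus of a resolution $\pi:M\to X$; see Ruppenthal \cite{Rup} for complex spaces. The K-homological refinement of this result is the formula
\begin{equation}\label{eq:intro}
[\dir_{\rel}]=\pi_*[\dir_M]\quad\text{in}\quad K_0(X).
\end{equation}
To define the left hand side as the class of an unbounded Fredholm module, one needs more than the Fredholm property: the resolvent must be compact. The following results are available.

\begin{itemize}
\item The resolvents of $\dir_{\rel}$ and $\dir_{\abs}$ are compact if $\dim(\sing(X))=0$. The resolvent of $\dir_{\rel}$ is compact if $m=2$. See {\O}vrelid--Ruppenthal \cite{OR} and Bei \cite{Bei18,BeiLB}.
\item Formula \eqref{eq:intro} holds if $\dim(\sing(X))=0$. This was proved by Bei and Piazza \cite[Th.~4.1]{BP} and by Lott \cite[Prop.~5.1]{Lott}. Both use a method of Haskell \cite{Haskell}, which depends on the finiteness of $\sing(X)$.
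\item Bei \cite{Bei23} proved a twisted version for $(m,\bullet)$-forms by deforming the metric, again for isolated singularities. He pointed out that this hypothesis could be dropped if the Green operators of the degenerating metrics were known to converge compactly. For the Laplacian on $(m,0)$-forms he had obtained spectral convergence in \cite{Bei19}.
\end{itemize}

A footnote in \cite{BP} reports that Hilsum announced stronger results than \cite[Th.~4.1]{BP} in a 2017 seminar. We know of no written account of them in the singular case.

\medskip
\noindent\emph{The purpose of this paper is to prove the compactness of the resolvent of $\dir_{\rel}$, and formula \eqref{eq:intro}, in every dimension and for arbitrary singularities.}

\medskip
This is Theorem \ref{thm:main}, which also allows coefficients in a holomorphic vector bundle. We deduce it from Theorem \ref{thm:conv}, which exhibits the singular operator as a norm resolvent limit of Dolbeault operators on a resolution. We then determine the exact growth of the eigenvalues. By Theorem \ref{thm:weyl}, the counting function of $\dir_{\rel}^{\,2}$ on $(0,q)$-forms satisfies
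\[
N_q(\lambda)\sim\binom mq\frac{\vol_h(\reg(X))}{(2\pi)^m\,m!}\,\lambda^m\qquad(\lambda\to\infty),
\]
as on a smooth manifold. In the last section we remove the hypothesis of isolated singularities from the results of \cite{BP} on rational singularities and on birational invariance.

The proof rests on one estimate. By duality we may work with forms $u$ of bidegree $(m,q)$. The Bochner--Kodaira identity bounds $\dbar(*u)$ in terms of $u$, $\dbar u$ and $\dbar^*u$, and the curvature of the metric does not enter. We wedge the $(m-q,0)$-form $*u$ with differentials of ambient coordinates. The result is a finite family of $(m,0)$-forms which controls $u$ pointwise and lies in the \emph{ordinary} Sobolev space $H^1$ of the resolution. Rellich's theorem then applies, uniformly along a degenerating family of metrics.

Several ingredients come from earlier work. The case of the Bochner--Kodaira argument in which $u$ is harmonic and $*u$ is holomorphic is classical; see \cite{Takegoshi,DPS}. The comparison of $(m,0)$-forms on $X$ and on $M$ is the tool used in \cite{Bei18}. The plan of proving \eqref{eq:intro} by deforming the metric is that of \cite{Bei23}, and the notion of compact convergence is due to Kuwae and Shioya \cite{KS}. What is new is the uniform Sobolev estimate in all degrees $q$.

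For $\dir_{\abs}$ our result is partial. Theorem \ref{thm:abs} shows that it defines a K-homology class when $m=2$, whatever the singularities. We do not know whether its resolvent is compact when $m\geq3$ and $\dim(\sing(X))>0$.

\section{Background material}

\subsection*{Hermitian complex spaces}
Throughout, $X$ is a compact, reduced and irreducible complex space of dimension $m\geq1$. A function on $X$ is \emph{smooth} if it is locally the restriction of a smooth function under an embedding in some $\mathbb C^N$. The smooth functions form a dense $*$-subalgebra $S(X)$ of $C(X)$. The metric $h$ on $\reg(X)$ is locally the restriction of a smooth ambient Hermitian metric, and $\omega$ is its fundamental form. We fix a holomorphic vector bundle $F\to X$ with a Hermitian metric that is smooth in the same sense.

Restriction to a subspace does not increase the norm of a form. Since $X$ is compact, it follows that
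\begin{equation}\label{eq:bounded}
|d\omega|_h,\quad |\Theta(F)|_h,\quad |df|_h\ \ (f\in S(X))\quad\text{are bounded on }\reg(X),
\end{equation}
where $\Theta(F)$ is the Chern curvature.

\subsection*{The operators}
On $L^2\Omega^{p,\bullet}(\reg(X),F)$, let $\dbar_{\max}$ be the distributional extension of $\dbar$, and let $\dbar_{\min}$ be the closure of $\dbar$ on compactly supported smooth forms. We use the same notation for the formal adjoint $\dbar^t$. The operators
\[
\dir_{F,p,\abs}=\dbar_{\max}+\dbar^t_{\min},\qquad \dir_{F,p,\rel}=\dbar_{\min}+\dbar^t_{\max}
\]
are the rolled-up operators of Hilbert complexes, and hence are self-adjoint \cite{BL}. Their domains split according to the degree, and $\|\dir u\|^2=\|\dbar u\|^2+\|\dbar^tu\|^2$ on these domains. When $F$ is trivial and $p=0$ we drop both indices. On a compact manifold the two extensions agree and have domain $H^1$, and we drop the labels $\abs$ and $\rel$.

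The conjugate-linear Hodge operator $\#:\Lambda^{p,q}\otimes F\to\Lambda^{m-p,m-q}\otimes F^*$ interchanges $\dbar$ and $\dbar^t$, up to signs that depend only on the bidegree. We absorb these signs into $\#$. Then $\#$ is anti-unitary and
\begin{equation}\label{eq:dual}
\#\,\dir_{F,p,\rel}\,\#^{-1}=\dir_{F^*,m-p,\abs}.
\end{equation}
The symbol $*$ denotes the complex-linear Hodge operator, acting on the form part only. It maps $\Lambda^{m,q}$ isometrically onto $\Lambda^{m-q,0}$.

We shall use two standard facts, \cite[Ch.~VIII, Lemmas 6.3 and 7.3]{Dem}.

\begin{lemma}\label{lem:standard}
On a complex manifold of dimension $m$ the following hold for forms with values in a Hermitian holomorphic vector bundle.
\begin{enumerate}
\item If $\gamma\leq\gamma'$ are Hermitian metrics and $u$ has bidegree $(m,q)$, then $|u|^2_{\gamma'}dV_{\gamma'}\leq|u|^2_\gamma dV_\gamma$. Equality holds if $q=0$.
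\item If $u$ and $f$ are locally square integrable and $\dbar u=f$ outside a nowhere dense analytic subset, then $\dbar u=f$ everywhere.
\end{enumerate}
\end{lemma}

\subsection*{K-homology}
Let $C(X)$ act evenly on a graded Hilbert space. Suppose $T$ is an odd self-adjoint operator with compact resolvent, and that every $f\in S(X)$ preserves $\dom(T)$ with $[T,f]$ bounded. Then $T$ is an even unbounded Fredholm module, and $T(1+T^2)^{-1/2}$ defines a class $[T]\in K_0(X)$ \cite{BJ}.

Our spaces of forms are graded by the parity of the antiholomorphic degree, and $C(X)$ acts by multiplication. By \eqref{eq:bounded} and the Leibniz rule, every $f\in S(X)$ preserves the domains of the above operators, and
\begin{equation}\label{eq:comm}
[\dir,f]=\dbar f\wedge\ -\ (\dbar\bar f\wedge)^*
\end{equation}
is bounded. So the existence of a class depends only on the compactness of the resolvent.

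\subsection*{Resolutions}
A \emph{resolution} is a holomorphic map $\pi:M\to X$ from a compact connected complex manifold which is biholomorphic over the complement of a proper analytic subset $Z\supset\sing(X)$. We put
\[
D=\pi^{-1}(Z),\qquad A=M\setminus D\cong X\setminus Z,\qquad E=\pi^*F.
\]
The form $\pi^*\omega$ is smooth and semipositive on $M$, with kernel $\ker d\pi$. We call $\pi$ \emph{adapted} if $M$ carries a smooth closed real $(1,1)$-form $\theta$ that is positive on $\ker d\pi$. By compactness, we then have $\theta+c\,\pi^*\omega>0$ for some constant $c>0$.

\begin{lemma}\label{lem:adapted}
For every resolution $\pi':M'\to X$ there is a resolution $\mu:M\to M'$ such that both $\mu$ and $\pi'\circ\mu$ are adapted.
\end{lemma}

\begin{proof}
By Hironaka's Chow lemma \cite{Hir75}, some finite sequence of blow-ups $X'\to X$ factors through $\pi'$. Resolve $X'$ by further blow-ups \cite{Hir64,BM}. This gives a projective resolution $\pi=\pi'\circ\mu:M\to X$.

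Locally over $X$, a fixed relatively very ample line bundle embeds $\pi^{-1}(U)$ in $U\times\mathbb{CP}^k$. The Fubini--Study metrics give local metrics on this bundle whose curvature is positive on $\ker d\pi$. Patch their weights by a smooth partition of unity pulled back from $X$. The terms involving derivatives of the partition vanish on $\ker d\pi$, so the resulting curvature form $\theta$ is positive there. Since $\ker d\mu\subset\ker d\pi$, the same form serves for $\mu$.
\end{proof}

\section{A uniform Sobolev estimate}\label{sec:sobolev}

Fix an adapted resolution $\pi:M\to X$, with $\theta$ and $c$ as above. Set
\[
\sigma=\theta+(c+1)\pi^*\omega,\qquad \omega_s=(1-s)\pi^*\omega+s\sigma\quad(0\leq s\leq1).
\]
For $s>0$, the form $\omega_s$ is a Hermitian metric on $M$, while $\omega_0$ is the metric $h$ on $A$. A subscript $s$ will refer to $\omega_s$. Sobolev norms on $M$ are always taken with respect to the fixed metric $\omega_1=\sigma$. \emph{All constants $C$ are independent of $s$.}

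The family $\omega_s$ is increasing, and
\begin{equation}\label{eq:compare}
\tfrac12(\pi^*\omega+s\sigma)\leq\omega_s\leq\pi^*\omega+s\sigma .
\end{equation}
Because $\theta$ is closed, $d\omega_s=(1+cs)\pi^*d\omega$. Pointwise norms of forms decrease when the metric increases, so \eqref{eq:bounded} gives
\begin{equation}\label{eq:torsion}
|d\omega_s|_s+|\Theta(E)|_s\leq C.
\end{equation}

Let $H_s=L^2\Omega^{m,\bullet}(A,E,\omega_s)$. Let $\dbar_s$ be the maximal extension of $\dbar$ on $H_s$, and put $\dir_s=\dbar_s+\dbar_s^*$. By Lemma \ref{lem:standard}(2), we have $\dir_0=\dir_{F,m,\abs}$, and for $s>0$ the operator $\dir_s$ is the usual operator $\dir_{E,m}$ of the compact manifold $(M,\omega_s)$.

\begin{lemma}\label{lem:bochner}
For $0<s\leq1$ and $u\in\dom(\dir_s)$,
\[
\|\dbar(*_su)\|_s\leq C\big(\|\dir_su\|_s+\|u\|_s\big).
\]
\end{lemma}

\begin{proof}
By density we may assume that $u$ is smooth on $M$ and of pure bidegree $(m,q)$. We omit the subscript $s$. Let $\nabla'+\dbar$ be the Chern connection of $E$, let $\Lambda$ be the adjoint of $\omega_s\wedge$, and put $\tau=[\Lambda,\partial\omega_s]$. The Bochner--Kodaira identity for Hermitian metrics \cite[Ch.~VII, Th.~1.2]{Dem} reads, with graded commutators,
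\[
[\dbar,\dbar^*]=[\nabla',\nabla'^*]+[i\Theta(E),\Lambda]+[\nabla',\tau^*]-[\dbar,\bar\tau^*].
\]
We have $\nabla'u=0$ for reasons of degree. Pairing the identity with $u$ therefore gives
\[
\|\dir u\|^2=\|\nabla'^*u\|^2+\langle[i\Theta(E),\Lambda]u,u\rangle+\langle\tau^*u,\nabla'^*u\rangle-\langle\bar\tau^*u,\dbar^*u\rangle-\langle\dbar u,\bar\tau u\rangle .
\]
By \eqref{eq:torsion}, the operators $\tau$, $\bar\tau$ and $[i\Theta(E),\Lambda]$ are bounded uniformly in $s$. Hence
\[
\|\nabla'^*u\|^2\leq\|\dir u\|^2+C\|u\|\big(\|u\|+\|\nabla'^*u\|+\|\dir u\|\big),
\]
and so $\|\nabla'^*u\|\leq C(\|\dir u\|+\|u\|)$. Finally $\nabla'^*=-*\dbar\,*$, so $\|\nabla'^*u\|=\|\dbar(*u)\|$.
\end{proof}

The next lemma transfers an estimate for a $(p,0)$-form from the degenerating metric to the fixed one. We write $K_M=\Lambda^{m,0}M$.

\begin{lemma}\label{lem:embed}
Let $0\leq p\leq m$. There are an integer $L$ and bundle maps
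\[
J_s:\Lambda^{p,0}\otimes E\longrightarrow(K_M\otimes E)^{\oplus L}\qquad(0\leq s\leq1)
\]
over $A$, jointly continuous in $s$ and in the base point, with the following properties.
\begin{enumerate}
\item Pointwise on $A$ we have $C^{-1}|v|_s^2\,dV_s\leq|J_sv|_1^2\,dV_1\leq C|v|_s^2\,dV_s$.
\item If $v$ and $\dbar v$ are square integrable on $(A,\omega_s)$, then $J_sv\in H^1(M)$ and
\[
\|J_sv\|_{H^1}\leq C\big(\|\dbar v\|_s+\|v\|_s\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $M$ by finitely many open sets $O_a$, each relatively compact in a chart $(w_1,\dots,w_m)$ of $M$. We choose each chart so that $\pi$ maps it into an open set of $X$ on which $h$ is induced from an embedding $(z_1,\dots,z_N)$. On $O_a$, let $\alpha_1,\dots,\alpha_{N+m}$ be the holomorphic $1$-forms
\[
\pi^*dz_1,\ \dots,\ \pi^*dz_N,\ \sqrt s\,dw_1,\ \dots,\ \sqrt s\,dw_m ,
\]
and put $\gamma=i\sum_j\alpha_j\wedge\bar\alpha_j$. By \eqref{eq:compare}, $C^{-1}\omega_s\leq\gamma\leq C\omega_s$ on $O_a\cap A$.

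For an increasing multi-index $I$, let $\alpha_I$ be the corresponding wedge product. We claim that for every $(p,0)$-form $v$,
\begin{equation}\label{eq:frame}
\sum_{|I|=m-p}|v\wedge\alpha_I|_\gamma^2=|v|_\gamma^2 .
\end{equation}
Indeed, both $\gamma$ and the left hand side are unchanged by a unitary transformation of the tuple $(\alpha_j)$. At a given point we may therefore assume that $\alpha_1,\dots,\alpha_m$ are $\gamma$-orthonormal and that the other $\alpha_j$ vanish. In that case \eqref{eq:frame} is immediate. The same reduction shows that $|\alpha_j|_\gamma\leq1$, so $|\alpha_j|_s\leq C$.

Choose real functions $\chi_a\in C_c^\infty(O_a)$ with $\sum_a\chi_a^2=1$, and define
\[
J_sv=\big(\chi_a\,v\wedge\alpha_I\big)_{a,\ |I|=m-p}.
\]
Each entry has bidegree $(m,0)$, so its density $|\cdot|^2dV$ does not depend on the metric. Property (1) now follows from \eqref{eq:frame}.

For (2), note that on $A$
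\[
\dbar(\chi_a\,v\wedge\alpha_I)=\dbar\chi_a\wedge(v\wedge\alpha_I)+\chi_a\,\dbar v\wedge\alpha_I ,
\]
since $\alpha_I$ is holomorphic. We estimate both terms in the metric $\omega_1$. The function $|\dbar\chi_a|_1$ is bounded, and
\[
|v\wedge\alpha_I|_1^2\,dV_1=|v\wedge\alpha_I|_s^2\,dV_s\leq C|v|_s^2\,dV_s .
\]
The second term has bidegree $(m,1)$, so Lemma \ref{lem:standard}(1) gives
\[
|\dbar v\wedge\alpha_I|_1^2\,dV_1\leq|\dbar v\wedge\alpha_I|_s^2\,dV_s\leq C|\dbar v|_s^2\,dV_s .
\]
Thus $J_sv$ and $\dbar J_sv$ are square integrable on $(A,\omega_1)$, with norms at most $C(\|\dbar v\|_s+\|v\|_s)$. By Lemma \ref{lem:standard}(2), $\dbar J_sv$ is also the distributional derivative on all of $M$. On sections of $K_M\otimes E$ the operator $\dbar$ has injective symbol. The elliptic estimate on the compact manifold $(M,\omega_1)$ therefore gives (2).
\end{proof}

For $u=\sum_qu_q\in H_s$, with $u_q$ of bidegree $(m,q)$, define
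\[
\Phi_su=(J_s*_su_q)_{0\leq q\leq m}.
\]
This is a section of a fixed bundle $\mathcal V\to M$, a direct sum of copies of $K_M\otimes E$. The two lemmas give the following statement.

\begin{proposition}\label{prop:sobolev}
For $0\leq s\leq1$ we have $C^{-1}|u|_s^2\,dV_s\leq|\Phi_su|_1^2\,dV_1\leq C|u|_s^2\,dV_s$ pointwise on $A$. For $0<s\leq1$ and $u\in\dom(\dir_s)$,
\begin{equation}\label{eq:sobolev}
\Phi_su\in H^1(M,\mathcal V),\qquad \|\Phi_su\|_{H^1}^2\leq C\big(\|\dir_su\|_s^2+\|u\|_s^2\big).
\end{equation}
\end{proposition}

\section{Spectral convergence and the K-homology class}

We keep the notation of Section \ref{sec:sobolev}, and first place all the operators on the single Hilbert space $H=H_1$. Let $U_s$ be the positive self-adjoint endomorphism of $\Lambda^{m,\bullet}\otimes E$ over $A$ defined by
\[
|U_su|_1^2\,dV_1=|u|_s^2\,dV_s .
\]
It preserves the degree and is jointly continuous in $s\in[0,1]$ and in the base point. It gives a unitary map $U_s:H_s\to H$ that commutes with multiplication by functions. Put
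\[
R_s=U_s(\dir_s+i)^{-1}U_s^{-1}:H\to H .
\]

\begin{theorem}\label{thm:conv}
Estimate \eqref{eq:sobolev} also holds for $s=0$. The operators $R_s$ are compact, and $s\mapsto R_s$ is continuous on $[0,1]$ in the operator norm. In particular, for all $q$ and $k$, the $k$-th eigenvalue of $\dir_s^{\,2}$ on $(m,q)$-forms converges as $s\to0$ to the $k$-th eigenvalue of $\dir_{F,m,\abs}^{\,2}$ on $(m,q)$-forms.
\end{theorem}

We first identify weak limits.

\begin{lemma}\label{lem:weak}
If $s_j\to s$ in $[0,1]$ and $f_j\rightharpoonup f$ weakly in $H$, then $R_{s_j}f_j\rightharpoonup R_sf$.
\end{lemma}

\begin{proof}
Let $u_j=U_{s_j}^{-1}R_{s_j}f_j$. Then
\[
\|u_j\|_{s_j}^2+\|\dbar u_j\|_{s_j}^2+\|\dbar_{s_j}^*u_j\|_{s_j}^2=\|f_j\|^2
\]
is bounded. After passing to a subsequence, there are $u,a,b\in H_s$ such that
\[
U_{s_j}u_j\rightharpoonup U_su,\qquad U_{s_j}\dbar u_j\rightharpoonup U_sa,\qquad U_{s_j}\dbar_{s_j}^*u_j\rightharpoonup U_sb .
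\]
These limits satisfy $U_s(a+b+iu)=f$. Since $U_{s_j}^{-1}\to U_s^{-1}$ locally uniformly on $A$, we have $u_j\to u$ and $\dbar u_j\to a$ as distributions on $A$. Hence $u\in\dom(\dbar_s)$ and $\dbar_su=a$.

Now let $\varphi\in\dom(\dbar_s)$. For large $j$, the density $|\cdot|_{s_j}^2dV_{s_j}$ on $(m,\bullet)$-forms is bounded by a fixed multiple of $|\cdot|_s^2dV_s$. If $s>0$ this is clear, and if $s=0$ it is Lemma \ref{lem:standard}(1). Therefore $\varphi\in\dom(\dbar_{s_j})$. By dominated convergence, $U_{s_j}\varphi\to U_s\varphi$ and $U_{s_j}\dbar\varphi\to U_s\dbar\varphi$ in norm. We may thus pass to the limit in
\[
\langle\dbar\varphi,u_j\rangle_{s_j}=\langle\varphi,\dbar_{s_j}^*u_j\rangle_{s_j}
\]
and obtain $\langle\dbar\varphi,u\rangle_s=\langle\varphi,b\rangle_s$. So $u\in\dom(\dbar_s^*)$ and $\dbar_s^*u=b$.

It follows that $U_su=R_sf$. The limit does not depend on the subsequence, so the whole sequence converges weakly.
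\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Set $P_s=\Phi_sU_s^{-1}:H\to L^2(M,\mathcal V)$. By Proposition \ref{prop:sobolev}, this bundle map is bounded above and below, uniformly in $s$. It is continuous in $s$ at each point of $A$. By dominated convergence, both $P_s$ and $P_s^*$ are strongly continuous in $s$. Estimate \eqref{eq:sobolev} is equivalent to
\begin{equation}\label{eq:PR}
\|P_sR_sf\|_{H^1}\leq C\|f\|\qquad(f\in H).
\end{equation}

Let $s_j\to s$ and $f_j\rightharpoonup f$, and write $x_j=R_{s_j}f_j$ and $x=R_sf$. Lemma \ref{lem:weak} and the strong continuity of $P_s^*$ give
\begin{equation}\label{eq:Pweak}
P_{s_j}x_j\rightharpoonup P_sx\quad\text{in }L^2(M,\mathcal V).
\end{equation}
Take first $s_j>0$, $s=0$ and $f_j=f$. The left hand side of \eqref{eq:Pweak} has $H^1$ norm at most $C\|f\|$, and so does its weak limit. This proves \eqref{eq:PR}, and hence \eqref{eq:sobolev}, for $s=0$.

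We return to arbitrary $s_j\to s$ and $f_j\rightharpoonup f$. By \eqref{eq:PR} and Rellich's theorem on $M$, the convergence in \eqref{eq:Pweak} holds in norm. Therefore
\[
\|x_j-x\|\leq C\|P_{s_j}(x_j-x)\|\leq C\|P_{s_j}x_j-P_sx\|+C\|(P_s-P_{s_j})x\|\longrightarrow0 .
\]
We have shown that $R_{s_j}f_j\to R_sf$ in norm.

Taking $s_j=s$ shows that $R_s$ is compact. If norm continuity failed at $s$, there would be $s_j\to s$ and unit vectors $f_j$ with $\|(R_{s_j}-R_s)f_j\|\geq\varepsilon>0$. We may assume that $f_j\rightharpoonup f$. Then $R_{s_j}f_j$ and $R_sf_j$ both converge to $R_sf$, a contradiction.

The last assertion follows from the min-max principle applied to $R_s^*R_s=U_s(1+\dir_s^{\,2})^{-1}U_s^{-1}$, which preserves the degree.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $(X,h)$ be a compact irreducible Hermitian complex space of dimension $m$, and let $F\to X$ be a Hermitian holomorphic vector bundle. Then $\dir_{F,0,\rel}$ and $\dir_{F,m,\abs}$ have compact resolvent and define even unbounded Fredholm modules for $C(X)$. For every resolution $\pi:M\to X$, with $E=\pi^*F$,
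\[
[\dir_{F,0,\rel}]=\pi_*[\dir_{E,0}],\qquad[\dir_{F,m,\abs}]=\pi_*[\dir_{E,m}]\qquad\text{in }K_0(X).
\]
In particular $[\dir_{\rel}]=\pi_*[\dir_M]$, and these classes do not depend on the metrics.
\end{theorem}

\begin{proof}
Adapted resolutions exist by Lemma \ref{lem:adapted}. The compactness of the resolvents therefore follows from Theorem \ref{thm:conv} and \eqref{eq:dual}. It remains to identify the classes.

Assume first that $\pi$ is adapted. Let $T_s=U_s\dir_sU_s^{-1}$ and $B_s=T_s(1+T_s^2)^{-1/2}$. We show that the family $(B_s)$ is a homotopy of Fredholm modules. This argument is standard; compare \cite{BJ,Bei23}.

By Theorem \ref{thm:conv} and the Stone--Weierstrass theorem, $s\mapsto\phi(T_s)$ is a norm continuous family of compact operators for every $\phi\in C_0(\mathbb R)$. In particular this holds for $1-B_s^2$. Norm resolvent continuity also implies that $B_s$ is strongly continuous.

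Let $f\in S(X)$. By \eqref{eq:comm}, the commutator $[T_s,f]$ is a bundle endomorphism. It is bounded by $2\sup|df|_h$ and is pointwise continuous in $s$, so it is strongly continuous. For $r\geq0$ put $G_s^\pm(r)=(T_s\pm i\sqrt{1+r^2})^{-1}$. On $\dom(T_s)$ we have $B_s=\frac1\pi\int_0^\infty(G_s^+(r)+G_s^-(r))\,dr$, and hence
\[
[B_s,f]=-\frac1\pi\sum_\pm\int_0^\infty G_s^\pm(r)\,[T_s,f]\,G_s^\pm(r)\,dr .
\]
The integrand is compact, is norm continuous in $s$, and has norm at most $C(1+r^2)^{-1}$. Thus $s\mapsto[B_s,f]$ is a norm continuous family of compact operators. By density the same is true for all $f\in C(X)$.

Consequently $(B_s)$, acting on $C([0,1],H)$, is a Kasparov $(C(X),C[0,1])$-module. By homotopy invariance \cite[\S\S17.2, 18.5]{Black}, we get $[T_0]=[T_1]$. The module at $s=0$ is unitarily equivalent to $\dir_{F,m,\abs}$. The module at $s=1$ is $\dir_{E,m}$ with $C(X)$ acting through $\pi^*$, and it represents $\pi_*[\dir_{E,m}]$. This proves the second equality.

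For the first equality, construct $U_s$ and $T_s$ with coefficients in $E^*$, and let $\#_s$ be the conjugate-linear Hodge operator of $\omega_s$. The map $\#_1^{-1}U_s\#_s$ is complex-linear and unitary on $E$-valued $(0,\bullet)$-forms. It preserves the degree and commutes with functions. By \eqref{eq:dual}, it carries $\dir_{F,0,\rel}$ (for $s=0$), or the operator $\dir_{E,0}$ of $(M,\omega_s)$ (for $s>0$), to $\#_1^{-1}T_s\#_1$. This family again has compact norm continuous resolvents and uniformly bounded, strongly continuous commutators with $S(X)$. The preceding argument gives $[\dir_{F,0,\rel}]=\pi_*[\dir_{E,0}]$.

Finally let $\pi':M'\to X$ be any resolution, and take $\mu:M\to M'$ as in Lemma \ref{lem:adapted}. Put $E'=\pi'^*F$ and $E=\mu^*E'$. We apply the adapted case to $\pi'\circ\mu$ and then to $\mu$, regarding $M'$ with any metric as a Hermitian complex space. This gives
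\[
[\dir_{F,0,\rel}]=\pi'_*\mu_*[\dir_{E,0}]=\pi'_*[\dir_{E',0}] .
\]
The same argument applies to $(m,\bullet)$-forms. Here, and for the last assertion of the theorem, we use that on a compact manifold the classes do not depend on the metrics.
\end{proof}

\section{Weyl's law}

Estimate \eqref{eq:sobolev} also shows that the singular set does not contribute to the leading term of the eigenvalue asymptotics. We use the classical Weyl law in the following form \cite{Gilkey}. Consider a Laplace-type operator with principal symbol $\frac12|\xi|^2$ on a bundle of rank $k$, over a relatively compact smoothly bounded domain $\Omega$ of real dimension $2m$. Its Dirichlet counting function is asymptotic to $k\vol(\Omega)\lambda^m/((2\pi)^mm!)$.

\begin{theorem}\label{thm:weyl}
In the setting of Theorem \ref{thm:main}, let $N_q(\lambda)$ be the number of eigenvalues $\leq\lambda$, counted with multiplicity, of $\dir_{F,0,\rel}^{\,2}$ on $(0,q)$-forms or of $\dir_{F,m,\abs}^{\,2}$ on $(m,q)$-forms. Then
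\[
\lim_{\lambda\to\infty}\frac{N_q(\lambda)}{\lambda^m}=\rk(F)\binom mq\frac{\vol_h(\reg(X))}{(2\pi)^m\,m!}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:dual} it suffices to treat $(m,q)$-forms. We use an adapted resolution and put $\kappa=\rk(F)\binom mq/((2\pi)^mm!)$. The operator is associated with the quadratic form $Q(u)=\|\dir_0u\|_0^2$ on the $(m,q)$-forms in $\dom(\dir_0)$.

For a smoothly bounded domain $\Omega\Subset A$, let $N_\Omega$ be the counting function of $Q$ with Dirichlet conditions on $\Omega$. By min-max, $N_q\geq N_\Omega$, and $N_\Omega(\lambda)\sim\kappa\vol_h(\Omega)\lambda^m$. Exhausting $A$ gives the lower bound.

For the upper bound, let $O\subset M$ be a smoothly bounded neighbourhood of $D$. Choose smooth real functions $\rho_1,\rho_2$ on $M$ and a domain $\Omega$ as above such that
\[
\rho_1^2+\rho_2^2=1,\qquad\supp\rho_1\subset\Omega,\qquad\supp\rho_2\subset O .
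\]
The forms $d\rho_j$ have compact support in $A$, so the $\rho_j$ preserve $\dom(\dir_0)$. Since $\sum_j\rho_j\,d\rho_j=0$, the cross terms cancel when we expand $\sum_jQ(\rho_ju)$. Hence there is a constant $b$, depending on the $\rho_j$, with
\begin{equation}\label{eq:ims}
Q(\rho_1u)+Q(\rho_2u)\leq Q(u)+b\|u\|_0^2 .
\end{equation}

By interior regularity, $\rho_1u\in H_0^1(\Omega)$. By Theorem \ref{thm:conv}, the section $w=\Phi_0(\rho_2u)=\rho_2\Phi_0u$ belongs to $H^1_0(O,\mathcal V)$. Moreover
\begin{equation}\label{eq:w}
\|\nabla w\|^2\leq C_0\big(Q(\rho_2u)+\|\rho_2u\|_0^2\big),\qquad\|\rho_2u\|_0^2\leq C_0\|w\|^2 .
\end{equation}
Here $\nabla$ is a fixed metric connection on $\mathcal V$, the norms of $w$ refer to $\omega_1$, and $C_0$ does not depend on $O$. Let $N_O$ be the Dirichlet counting function of $\nabla^*\nabla$ on $(O,\omega_1)$.

Put $\nu=\lambda+b+1$, and impose the following linear conditions on $u$:
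\begin{itemize}
\item $\rho_1u$ is orthogonal to the Dirichlet eigenforms on $\Omega$ with eigenvalue $\leq\nu$;
\item $w$ is orthogonal to the Dirichlet eigensections on $O$ with eigenvalue $\leq C_0^2(\nu+1)$.
\end{itemize}
The first condition gives $Q(\rho_1u)\geq\nu\|\rho_1u\|_0^2$. The second, together with \eqref{eq:w}, gives $Q(\rho_2u)\geq\nu\|\rho_2u\|_0^2$. Then \eqref{eq:ims} yields $Q(u)\geq(\lambda+1)\|u\|_0^2$. By min-max,
\[
N_q(\lambda)\leq N_\Omega(\nu)+N_O\big(C_0^2(\nu+1)\big).
\]
It follows that
\[
\limsup_{\lambda\to\infty}\lambda^{-m}N_q(\lambda)\leq\kappa\vol_h(A)+C_1\vol_{\omega_1}(O),
\]
with $C_1$ independent of $O$. Since $D$ has measure zero, $\vol_{\omega_1}(O)$ can be made arbitrarily small.
\end{proof}

\section{The maximal complex}

Lemma \ref{lem:embed} holds for every $p$, so it also gives information on the maximal complex of $(p,\bullet)$-forms. Part (2) of the next proposition is due to {\O}vrelid and Vassiliadou \cite{OV} for projective $X$ and trivial $F$. We include a short proof of the general case.

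\begin{proposition}\label{prop:low}
Let $(X,h)$ and $F$ be as in Theorem \ref{thm:main}, and let $0\leq p\leq m$.
\begin{enumerate}
\item The domain of $\dbar_{\max}$ on $(p,0)$-forms, with its graph norm, embeds compactly in $L^2$.
\item The group $H^{p,1}_{2,\dbar_{\max}}(\reg(X),F)$ is finite dimensional.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{lem:embed} with $s=0$ and Rellich's theorem.

For (2), choose an adapted resolution that factors through the Nash modification of $X$. Then $T^{1,0}A$ extends to a holomorphic bundle $\widehat T$ on $M$. Locally, $\widehat T$ is a subbundle of the pull-back of the ambient tangent bundle, so $h$ extends to a smooth Hermitian metric on it. Put $G=\Lambda^{m-p}\widehat T\otimes E$.

Contraction gives a holomorphic isometry $\Lambda^{m,0}\otimes G\cong\Lambda^{p,0}\otimes E$ over $(A,\omega_0)$. Our group is thereby identified with $H^{m,1}_{2,\dbar_{\max}}(A,G,\omega_0)$. By Lemma \ref{lem:standard}, inclusion of forms maps it to $H^{m,1}_{2,\dbar}(M,G,\omega_1)$, which is finite dimensional. This map is injective, because a primitive of an $(m,1)$-form has bidegree $(m,0)$ and so has the same norm for $\omega_0$ and $\omega_1$.
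\end{proof}

\begin{theorem}\label{thm:abs}
Let $(X,h)$ be a compact irreducible Hermitian complex space of dimension $2$, with arbitrary singular locus, and let $F\to X$ be a Hermitian holomorphic vector bundle. For $p=0,1,2$, the operators $\dir_{F,p,\abs}$ and $\dir_{F,p,\rel}$ have compact resolvent and define classes in $K_0(X)$.
\end{theorem}

\begin{proof}
By \eqref{eq:dual} it suffices to consider $\dir_{F,p,\abs}$. Write its square as $\Delta_0\oplus\Delta_1\oplus\Delta_2$, according to the antiholomorphic degree.

Proposition \ref{prop:low}(1) shows that $\Delta_0$ has compact resolvent. The form domain of $\Delta_2$ is the domain of $\dbar^t_{\min}$ on $(p,2)$-forms. The operator $\#$ maps it, isometrically for the graph norms, into the domain of $\dbar_{\max}$ on $F^*$-valued $(2-p,0)$-forms. Hence $\Delta_2$ has compact resolvent as well.

By the Hodge decomposition and the polar decomposition of $\dbar_{\max}$, the restriction of $\Delta_1$ to $(\ker\Delta_1)^\perp$ is unitarily equivalent to the restriction of $\Delta_0\oplus\Delta_2$ to the orthogonal complement of its kernel. Finally, $\ker\Delta_1$ is finite dimensional by Proposition \ref{prop:low}(2).
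\end{proof}

For $m\geq3$ this argument does not reach the intermediate degrees. The bundle $G$ is not pulled back from $X$, and its curvature need not satisfy \eqref{eq:torsion}. So Lemma \ref{lem:bochner} is not available for it.

\section{The Baum--Fulton--MacPherson class and birational invariance}

Let $\alpha_X:K_0^{\mathrm{hol}}(X)\to K_0(X)$ be the Riemann--Roch transformation, defined on the Grothendieck group of coherent sheaves. It was constructed in \cite{BFM} for projective varieties and in \cite{Levy} for complex spaces. It commutes with proper push-forward, and $\alpha_M[\mathcal O_M]=[\dir_M]$ for every compact complex manifold $M$; see \cite[\S6]{BP}. The Baum--Fulton--MacPherson class is $\mathrm{Td}^{\mathrm{BFM}}_K(X)=\alpha_X[\mathcal O_X]$.

For isolated singularities, the statement on rational singularities below is \cite[Prop.~6.2]{BP}, and the last formula appears in \cite[\S5]{Lott}.

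\begin{corollary}
For every compact irreducible Hermitian complex space $X$ and every resolution $\pi:M\to X$,
\[
[\dir_{\rel}]=\sum_k(-1)^k\alpha_X[R^k\pi_*\mathcal O_M].
\]
In particular $[\dir_{\rel}]=\mathrm{Td}_K^{\mathrm{BFM}}(X)$ if $X$ has rational singularities, isolated or not. If $X$ is projective, there are integers $n_j$ and irreducible subvarieties $\iota_j:V_j\hookrightarrow X$, contained in the locus $\Sigma$ of non-rational singularities, such that
\[
\mathrm{Td}_K^{\mathrm{BFM}}(X)=[\dir_{\rel}]+\sum_jn_j\,\iota_{j*}[\dir_{\rel}^{V_j}].
\]
Here $\Sigma$ includes the non-normal points, and a point is given the positive generator of its K-homology.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, we have $[\dir_{\rel}]=\pi_*\alpha_M[\mathcal O_M]=\alpha_X\pi_![\mathcal O_M]$, which is the first formula. For rational singularities, $\pi_![\mathcal O_M]=[\mathcal O_X]$.

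In general, $[\mathcal O_X]-\pi_![\mathcal O_M]$ comes from $K_0^{\mathrm{hol}}(\Sigma)$. In the projective case this group is generated by the classes $[\mathcal O_V]$ of irreducible subvarieties $V\subset\Sigma$. If $\pi_V:M_V\to V$ is a resolution, then $[\mathcal O_V]-\pi_{V!}[\mathcal O_{M_V}]$ is supported in lower dimension. By induction on the dimension, the classes $\pi_{V!}[\mathcal O_{M_V}]$ also generate. It remains to apply the first formula to each $V$.
\end{proof}

For smooth projective varieties, the birational invariance of the higher Todd genera was proved in \cite{BW}. The following corollary extends \cite[Prop.~7.1]{BP}, where the spaces are projective and have isolated singularities.

\begin{corollary}
Let $V$ and $W$ be bimeromorphic compact irreducible Hermitian complex spaces. Suppose that each admits a resolution inducing an isomorphism of fundamental groups. Identify both fundamental groups with $\Gamma$ through a common resolution, and let $r_V:V\to B\Gamma$ and $r_W:W\to B\Gamma$ be the classifying maps. Then
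\[
r_{V*}[\dir_{\rel}^V]=r_{W*}[\dir_{\rel}^W]\quad\text{in}\quad K_0(B\Gamma).
\]
\end{corollary}

\begin{proof}
Resolving the graph of the bimeromorphic map gives resolutions $\pi_V:M\to V$ and $\pi_W:M\to W$. Any two resolutions of a space are dominated by a third, and a modification between compact manifolds induces an isomorphism of fundamental groups. So $\pi_V$ and $\pi_W$ induce isomorphisms of fundamental groups, and we take $\Gamma=\pi_1(M)$.

The maps $r_V\circ\pi_V$ and $r_W\circ\pi_W$ both classify the universal covering of $M$, and are therefore homotopic. By Theorem \ref{thm:main},
\[
r_{V*}[\dir_{\rel}^V]=(r_V\circ\pi_V)_*[\dir_M]=(r_W\circ\pi_W)_*[\dir_M]=r_{W*}[\dir_{\rel}^W].\qedhere
\]
\end{proof}

By Takayama's theorem \cite{Takayama}, the hypothesis on fundamental groups holds for all projective varieties with log-terminal singularities.

\begin{thebibliography}{99}

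\bibitem{BJ} S. Baaj and P. Julg, Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens, \emph{C. R. Acad. Sci. Paris} 296 (1983), 875--878.

\bibitem{BFM} P. Baum, W. Fulton and R. MacPherson, Riemann--Roch and topological K-theory for singular varieties, \emph{Acta Math.} 143 (1979), 155--192.

\bibitem{Bei18} F. Bei, Degenerating Hermitian metrics and spectral geometry of the canonical bundle, \emph{Adv. Math.} 328 (2018), 750--800.

\bibitem{BeiLB} F. Bei, On the Laplace--Beltrami operator on compact complex spaces, arXiv:1706.05962.

\bibitem{Bei19} F. Bei, Degenerating Hermitian metrics, canonical bundle and spectral convergence, arXiv:1912.06596.

\bibitem{Bei23} F. Bei, Compact convergence, deformation of the $L^2$-$\dbar$-complex and canonical K-homology classes, arXiv:2308.12667.

\bibitem{BP} F. Bei and P. Piazza, On analytic Todd classes of singular varieties, arXiv:1904.06917.

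\bibitem{BM} E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, \emph{Invent. Math.} 128 (1997), 207--302.

\bibitem{Black} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BW} J. Block and S. Weinberger, Higher Todd classes and holomorphic group actions, \emph{Pure Appl. Math. Q.} 2 (2006), 1237--1253.

\bibitem{BL} J. Br\"uning and M. Lesch, Hilbert complexes, \emph{J. Funct. Anal.} 108 (1992), 88--132.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, Pseudo-effective line bundles on compact K\"ahler manifolds, \emph{Internat. J. Math.} 12 (2001), 689--741.

\bibitem{Gilkey} P. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

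\bibitem{Haskell} P. Haskell, Index theory of geometric Fredholm operators on varieties with isolated singularities, \emph{K-Theory} 1 (1987), 457--466.

\bibitem{Hir64} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, \emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem{Hir75} H. Hironaka, Flattening theorem in complex-analytic geometry, \emph{Amer. J. Math.} 97 (1975), 503--547.

\bibitem{KS} K. Kuwae and T. Shioya, Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry, \emph{Comm. Anal. Geom.} 11 (2003), 599--673.

\bibitem{Levy} R. Levy, The Riemann--Roch theorem for complex spaces, \emph{Acta Math.} 158 (1987), 149--188.

\bibitem{Lott} J. Lott, A Dolbeault--Hilbert complex for a variety with isolated singular points, \emph{Ann. K-Theory} 4 (2019), 707--720.

\bibitem{OR} N. {\O}vrelid and J. Ruppenthal, $L^2$-properties of the $\dbar$ and the $\dbar$-Neumann operator on spaces with isolated singularities, \emph{Math. Ann.} 359 (2014), 803--838.

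\bibitem{OV} N. {\O}vrelid and S. Vassiliadou, Some $L^2$ results for $\dbar$ on projective varieties with general singularities, \emph{Amer. J. Math.} 131 (2009), 129--151.

\bibitem{PS} W. Pardon and M. Stern, $L^2$-$\dbar$-cohomology of complex projective varieties, \emph{J. Amer. Math. Soc.} 4 (1991), 603--621.

\bibitem{Rup} J. Ruppenthal, $L^2$-theory for the $\dbar$-operator on compact complex spaces, \emph{Duke Math. J.} 163 (2014), 2887--2934.

\bibitem{Takayama} S. Takayama, Local simple connectedness of resolutions of log-terminal singularities, \emph{Internat. J. Math.} 14 (2003), 825--836.

\bibitem{Takegoshi} K. Takegoshi, Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms, \emph{Math. Ann.} 303 (1995), 389--416.

\end{thebibliography}

\end{document}
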